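\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CHAL}{\text{CHAL}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Dominating Sets in Five-Voter Majority Tournaments\\ via Budget Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an election with five voters in which, for any four candidates,
some fifth candidate beats each of them by a majority.
Hence the largest domination number $F(3)$ of a $3$-majority tournament is at least $5$.
This improves the lower bound of $4$ obtained by Alon, Brightwell, Kierstead, Kostochka and Winkler in 2006.
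It also shows that five is exactly the least number of voters for which such an election exists.
The construction is explicit, and the proof needs no computer.
Each candidate belongs to one of six classes and divides a fixed budget amongst the other five,
and the search for a challenger decomposes into six small allocation problems.
We do not determine $F(3)$, which now lies between $5$ and Fidler's upper bound of $12$.
\end{abstract}

\section{Introduction}

We study the problem of selecting a small committee from ranked ballots
so that every candidate left out loses a majority vote to some member.
Such a committee is a dominating set of the majority tournament,
and its least size measures how far the election is from having a Condorcet winner.
With three voters, a committee of three can always be found \cite{alon2006dominating}.
In this paper we take up the next case, that of five voters.
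Two questions guide us:
(i) \textit{Do five voters always admit a dominating committee of four?}
(ii) \textit{How many voters does it take to defeat every committee of four?}

Some number of voters certainly suffices.
Erd\H{o}s \cite{erdos1963problem} shows that tournaments can have arbitrarily large domination number,
and McGarvey \cite{mcgarvey1953theorem} shows that every tournament is the majority relation of some electorate.
For a fixed electorate the situation is different.
Let $F(k)$ be the largest domination number of a tournament generated by $2k-1$ voters.
Alon, Brightwell, Kierstead, Kostochka and Winkler \cite{alon2006dominating} prove that
$F(2)=3$, that $F(3)\ge 4$, and that $F(k)$ lies between constant multiples of $k/\log k$ and $k\log k$;
Fidler \cite{fidler2011recurrence} proves that $F(3)\le 12$.
To our knowledge, $4\le F(3)\le 12$ is the best published range, and question (i) has remained open.

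Recent work has concentrated on weaker requirements.
Bourneuf, Charbit and Thomass\'e \cite{bourneuf2025dense} and
Charikar, Ramakrishnan and Wang \cite{charikar2026approximately}
obtain committees of bounded size when a $(1/2-\epsilon)$ fraction of the voters is enough to dominate,
and the latter authors \cite{charikar2026pessimal} show that the optimal size has order $1/\epsilon^2$.
Elkind, Lang and Saffidine \cite{elkind2015condorcet} introduce Condorcet winning sets,
in which different voters may rely on different members to oppose an outsider.
Nguyen, Song and Lin \cite{nguyen2025few} show that five members always suffice in that sense,
and Karabekyan and Karpov \cite{karabekyan2026four} show that four suffice for up to $104$ voters.
For five voters that problem is easy, since the favorites of any three voters form a Condorcet winning set.
The requirement here is that a single member win the vote against each outsider.

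We answer question (i) in the negative, and show that the answer to question (ii) is exactly five.
The candidates in our election are grouped into six classes.
For any two classes, four of the voters cancel out and the fifth decides between them.
Letting ballots cancel in this way goes back to McGarvey \cite{mcgarvey1953theorem},
and we schedule the deciding voters by the classical rotational one-factorization of the complete graph $K_6$.
Each candidate divides a budget amongst its five contests,
as in the Colonel Blotto or divide-the-dollar game (see, for example, \cite{laslier2002distributive}).
Four members leave at least two classes unrepresented.
To keep out challengers from those classes, they must spend almost two of their four budgets,
and what remains is too little to protect the classes that they do represent.

In Section~\ref{sec: model}, we describe the election and compute its majority relation.
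In Section~\ref{sec: challenger}, we write the search for a challenger as one optimization problem for each class,
and solve it for classes with at most one member.
In Section~\ref{sec: domination}, we prove the lower bound (Theorem~\ref{thm: main}).
Example~\ref{ex: five} shows that the bound is exact for one of our elections,
and Corollary~\ref{cor: dice} restates it in terms of five-sided dice.
Section~\ref{sec: conclusion} discusses what is left open, in particular the exact value of $F(3)$.

\section{Model}
\label{sec: model}

An \emph{election} consists of a finite set of \emph{candidates} and a finite set of \emph{voters},
each of whom has a strict linear order on the candidates.
A candidate \emph{beats} another if more than half of the voters rank it higher.
With $2k-1$ voters this relation is a tournament, called a \emph{$k$-majority tournament}.
A set $S$ of candidates is \emph{dominating} if every candidate outside $S$ is beaten by some member of $S$.
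The \emph{domination number} $\gamma(T)$ of a tournament $T$ is the least size of a dominating set.
A \emph{challenger} to $S$ is a candidate that beats every member of $S$.
No candidate beats itself, so a challenger lies outside $S$.
In a tournament, $S$ is therefore dominating if and only if it has no challenger.

We index the five voters by $\bbZ_5$, and let $J := \bbZ_5\cup\{\infty\}$ be the set of \emph{classes}.
Voter $v$ arranges the classes in three \emph{tiers}:
$\{v-1,v+1\}$ at the top, $\{\infty,v\}$ in the middle, and $\{v-2,v+2\}$ at the bottom.
These are listed in Table~\ref{tab: tiers}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
voter & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
top & $\{1,4\}$ & $\{0,2\}$ & $\{1,3\}$ & $\{2,4\}$ & $\{0,3\}$\\
middle & $\{\infty,0\}$ & $\{\infty,1\}$ & $\{\infty,2\}$ & $\{\infty,3\}$ & $\{\infty,4\}$\\
bottom & $\{2,3\}$ & $\{3,4\}$ & $\{0,4\}$ & $\{0,1\}$ & $\{1,2\}$
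\end{tabular}
\caption{The tiers of the five voters.}
\label{tab: tiers}
\end{table}

\begin{lemma}
\label{lem: balance}
Let $i,j\in J$ be distinct. Exactly one voter has $\{i,j\}$ as a tier.
Of the other four voters, two place $i$ in a higher tier than $j$, and two place $j$ in a higher tier than $i$.
\end{lemma}

The proof is in Appendix~\ref{sec: appendix}.

Fix a positive integer $N$, the \emph{budget}.
A candidate is a pair $(j,x)$, where $j\in J$ is its class and
$x=(x(i), i\in J\setminus\{j\})$ is a vector of five nonnegative integers with
\[
	\sum_{i\ne j}x(i)=N.
\]
We call $x(i)$ its \emph{bid} against class $i$.
There are $6\binom{N+4}{4}$ candidates.

Each voter ranks the candidates first by the tiers of their classes.
Within a tier $\{i,j\}$, she ranks the candidates of both classes together,
in decreasing order of their bids against the other class of the tier.
That is, a candidate $(j,x)$ is ranked according to $x(i)$, and a candidate $(i,x')$ according to $x'(j)$.
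Remaining ties are broken in any fixed manner.
Let $T_N$ denote the resulting $3$-majority tournament.

\begin{lemma}
\label{lem: majority}
In $T_N$ the following hold.
\begin{enumerate}
\item[(i)] Let $i\ne j$. If $y(i)>x(j)$, then $(j,y)$ beats $(i,x)$.
Conversely, if $(j,y)$ beats $(i,x)$, then $y(i)\ge x(j)$.
\item[(ii)] If $y(i)>x(i)$ for at least three classes $i\ne j$, then $(j,y)$ beats $(j,x)$.
Conversely, if $(j,y)$ beats $(j,x)$, then $y(i)\ge x(i)$ for at least three classes $i\ne j$.
\end{enumerate}
\end{lemma}

This lemma is also proved in Appendix~\ref{sec: appendix}.
It is all that we use about $T_N$, so none of our results depends on how ties are broken.

\section{Challenger Problem}
\label{sec: challenger}

Fix a set $S$ of candidates.
We call a class \emph{occupied} if it contains a member of $S$, and \emph{empty} otherwise.
Let $O$ and $E$ denote the sets of occupied and empty classes.
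For $j\in J$ and $i\ne j$, define
\begin{equation}
\label{eq: required}
	r_j(i):=
	\begin{cases}
		1+\max\{x(j) : (i,x)\in S\}, & \text{if } i\in O,\\
		0, & \text{if } i\in E.
	\end{cases}
\end{equation}
This is the least bid with which a candidate of class $j$ outbids every member of class $i$.
The cheapest way to challenge $S$ by strict outbidding from class $j$ is given by the following problem:
\begin{equation*}
\begin{aligned}
& \CHAL[y; j,S]\\
& \text{Minimize} && \sum_{i\ne j}y(i)\\
& \text{subject to} && y(i)\in\bbZ,\quad y(i)\ge r_j(i), && \forall i\ne j,\\
&&& |\{i\ne j : y(i)>x(i)\}|\ge 3, && \forall (j,x)\in S.
\end{aligned}
\end{equation*}
Let $c_j$ denote its value, which we call the \emph{cost} of class $j$.

Suppose class $j$ contains exactly one member of $S$, say $(j,x_j)$. We then define
\begin{equation}
\label{eq: increment}
	g_j(i):=\max\{x_j(i)+1-r_j(i),\,0\}, \qquad i\ne j.
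\end{equation}
This is the amount that must be added to $r_j(i)$ in order to outbid that member as well in coordinate~$i$.
Note that
\begin{equation}
\label{eq: increment_bounds}
	g_j(i)\le x_j(i) \ \text{ for } i\in O, \qquad
	g_j(i)=x_j(i)+1 \ \text{ for } i\in E, \qquad
	\sum_{i\ne j}g_j(i)\le N+|E|.
\end{equation}

\begin{proposition}
\label{prop: decomposition}
For any set $S$ of candidates of $T_N$, the following hold.
\begin{enumerate}
\item[(i)] If $c_j\le N$ for some class $j$, then $S$ has a challenger.
\item[(ii)] If $j$ is empty, then $c_j=\sum_{i\ne j}r_j(i)$.
\item[(iii)] If $j$ contains exactly one member of $S$, then
\[
	c_j=\sum_{i\ne j}r_j(i)+\min_{B\subset J\setminus\{j\},\ |B|=3}\ \sum_{i\in B}g_j(i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take a feasible $y$ with total at most $N$, and raise one coordinate until the total equals $N$.
This preserves feasibility, and $(j,y)$ is now a candidate.
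It beats the members outside class $j$ by Lemma~\ref{lem: majority}(i),
and the members in class $j$ by Lemma~\ref{lem: majority}(ii).

For (ii), the last constraint of $\CHAL[y;j,S]$ is vacuous, so $y=r_j$ is optimal.

For (iii), fix a set $B$ of three coordinates in which $y$ is to exceed $x_j$.
The least such feasible vector has $y(i)=r_j(i)+g_j(i)$ for $i\in B$ and $y(i)=r_j(i)$ for $i\notin B$.
Minimizing over $B$ gives the formula.
\end{proof}

A committee may well make every empty class too costly.
In the following example it does so, and the challenger comes from an occupied class.

\begin{example}
Let $N=100$, and let $S$ have one member in each of the classes $0,1,2,3$.
These members bid $50$ against the classes $1,2,3,0$ respectively.
Each also bids $25$ against class $4$ and $25$ against class $\infty$.
Then $c_4=c_\infty=104>N$.
For class $0$, listing the coordinates in the order $1,2,3,4,\infty$, we have
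\[
	x_0=(50,0,0,25,25),\qquad r_0=(1,1,51,0,0),\qquad g_0=(50,0,0,26,26).
\]
Hence $c_0=53+26=79$, and the candidate $(0,y)$ with $y=(1,1,51,26,21)$ is a challenger.
\end{example}

\section{Domination Number}
\label{sec: domination}

We now show that the six costs cannot all exceed the budget when $|S|=4$.
Let
\[
	I:=\sum_{(i,x)\in S}\ \sum_{j\in O\setminus\{i\}}x(j)
\]
be the total amount that the members of $S$ bid against occupied classes.
The first step is to bound $I$.

\begin{lemma}
\label{lem: internal}
Let $|S|=4$ and $t:=|O|$. If $c_e\ge N+1$ for every $e\in E$, then
\begin{equation}
\label{eq: empty_cover}
	\sum_{i\in O}\max\{x(e) : (i,x)\in S\}\ge N+1-t, \qquad \forall e\in E,
\end{equation}
and
\begin{equation}
\label{eq: internal}
	I\le (t-2)N+(6-t)(t-1).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq: empty_cover} follows from \eqref{eq: required} and Proposition~\ref{prop: decomposition}(ii).
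Thus the members bid at least $N+1-t$ in total against each of the $6-t$ empty classes.
All of their bids add up to $4N$, so $I\le 4N-(6-t)(N+1-t)$, which is \eqref{eq: internal}.
\end{proof}

In the proof below, we use several times the fact that
the $a$ smallest of $b$ numbers add up to at most $a/b$ times the total.
This holds because a uniformly random choice of $a$ of the numbers has exactly that expected sum.

\begin{theorem}
\label{thm: main}
For every $N\ge 64$, every set of at most four candidates of $T_N$ has a challenger.
Consequently $\gamma(T_N)\ge 5$ and $F(3)\ge 5$.
\end{theorem}

\begin{proof}
A challenger to a set is a challenger to each of its subsets, so we may assume that $|S|=4$.
Suppose that $S$ has no challenger.
The costs are integers, so Proposition~\ref{prop: decomposition}(i) gives
\begin{equation}
\label{eq: all_costly}
	c_j\ge N+1, \qquad \forall j\in J.
\end{equation}
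In particular Lemma~\ref{lem: internal} applies.
We derive a contradiction for each value of $t=|O|$.

\medskip
\noindent\textbf{Case 1 ($t=1$).}
Here \eqref{eq: internal} says that $I\le -N$, which is impossible.

\medskip
\noindent\textbf{Case 2 ($t=2$).}
Let $O=\{a,b\}$. By \eqref{eq: internal} we have $I\le 4$.
So every bid of a member against an occupied class is at most $4$, and $r_a(b),r_b(a)\le 5$.

Suppose first that one of the two classes, say $a$, contains exactly one member.
By \eqref{eq: increment_bounds}, the five numbers $g_a(i)$ add up to at most $N+4$.
Proposition~\ref{prop: decomposition}(iii) then gives
\[
	c_a\le 5+\tfrac35(N+4)\le N,
\]
contrary to \eqref{eq: all_costly}.

Otherwise each of the two classes contains two members.
Let $(a,x)$ and $(a,x')$ be those of class $a$.
Add \eqref{eq: empty_cover} over the four empty classes.
The right side becomes $4N-4$, and the two members of class $b$ contribute at most $2N$ to the left side.
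Hence
\[
	\sum_{e\in E}\max\{x(e),x'(e)\}\ge 2N-4.
\]
Since $\sum_{e\in E}(x(e)+x'(e))\le 2N$, it follows that
\[
	\sum_{e\in E}\min\{x(e),x'(e)\}\le 4.
\]
After interchanging $x$ and $x'$ if necessary, there is a set $P\subset E$ of two classes on which $x(e)\le x'(e)$.
Then $\sum_{e\in P}x(e)\le 4$.
Let $P'\subset E$ consist of two classes with the smallest values of $x'(e)$, so that $\sum_{e\in P'}x'(e)\le N/2$.
Define $y(b):=5$ and
\[
	y(e):=(x(e)+1)\,\mathbf{1}\{e\in P\}+(x'(e)+1)\,\mathbf{1}\{e\in P'\}, \qquad e\in E.
\]
Then $y\ge r_a$.
Further, $y$ exceeds $x$ in the three coordinates $\{b\}\cup P$,
and exceeds $x'$ in the three coordinates $\{b\}\cup P'$.
So $y$ is feasible for $\CHAL[y;a,S]$, and
\[
	c_a\le 5+(4+2)+(N/2+2)\le N,
\]
again contrary to \eqref{eq: all_costly}.

\medskip
\noindent\textbf{Case 3 ($t=3$).}
Here $I\le N+6$.
Let $O=\{a,b,h\}$, where $a$ and $b$ contain one member each and $h$ contains two.
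We may assume that $x_a(b)\ge x_b(a)$, so that $g_b(a)=0$.
By \eqref{eq: required},
\begin{align}
\label{eq: case3_required}
	\sum_{i\ne a}r_a(i)+\sum_{i\ne b}r_b(i)
	&\le 4+x_b(a)+x_a(b)+\sum_{(h,x)\in S}\big(x(a)+x(b)\big)\nonumber\\
	&=4+I-x_a(h)-x_b(h).
\end{align}
We now choose the sets $B$ in Proposition~\ref{prop: decomposition}(iii).
For class $b$, take the coordinates $a$ and $h$, together with the one of the three empty classes where $g_b$ is smallest.
By \eqref{eq: increment_bounds}, this adds at most
\[
	0+x_b(h)+(N/3+1).
\]
For class $a$, take the coordinate $h$, together with the two of the other four coordinates where $g_a$ is smallest.
By \eqref{eq: increment_bounds}, this adds at most
\[
	x_a(h)+(N+3)/2.
\]
Combining these bounds with \eqref{eq: case3_required}, we get
\[
	c_a+c_b\le 4+I+\frac N3+1+\frac{N+3}{2}\le \frac{11N+75}{6}.
\]
But \eqref{eq: all_costly} gives $c_a+c_b\ge 2N+2$. This forces $N\le 63$, a contradiction.

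\medskip
\noindent\textbf{Case 4 ($t=4$).}
Here $I\le 2N+6$, and every occupied class contains exactly one member.
For distinct $i,j\in O$ we have $r_j(i)=1+x_i(j)$. Therefore
\begin{equation}
\label{eq: case4_required}
	\sum_{j\in O}\sum_{i\ne j}r_j(i)=I+12.
\end{equation}
We also have $g_j(i)=\max\{x_j(i)-x_i(j),0\}$, so at most one of $g_j(i)$ and $g_i(j)$ is positive.
Let $d_j\in\{0,1,2,3\}$ be the number of classes $i\in O\setminus\{j\}$ with $g_j(i)>0$.
There are six pairs of occupied classes, and hence
\[
	\sum_{j\in O}d_j\le 6.
\]
For each $j\in O$, form $B$ from the $3-d_j$ occupied classes where $g_j$ vanishes,
together with the $d_j$ of the remaining $d_j+2$ coordinates where $g_j$ is smallest.
By \eqref{eq: increment_bounds},
\[
	\sum_{i\in B}g_j(i)\le \frac{d_j}{d_j+2}\,(N+2)\le \frac{d_j+1}{6}\,(N+2).
\]
The second inequality is equivalent to $(d_j-1)(d_j-2)\ge 0$, which holds for every integer $d_j$.
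Summing over $j\in O$ and using \eqref{eq: case4_required}, we get
\[
	\sum_{j\in O}c_j\le I+12+\frac{10}{6}(N+2)\le \frac{11N+64}{3}.
\]
But \eqref{eq: all_costly} gives $\sum_{j\in O}c_j\ge 4N+4$. This forces $N\le 52$, a contradiction.

\medskip
All four cases are impossible, so $S$ has a challenger.
\end{proof}

For $N=64$ the tournament has $4{,}886{,}310$ vertices. We have not tried to make this number small.
The next example shows that ``four'' cannot be replaced by ``five'' in Theorem~\ref{thm: main}.

\begin{example}
\label{ex: five}
Let $N=100$, and let $S$ consist of the five candidates in Table~\ref{tab: five}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
class & $0$ & $1$ & $2$ & $3$ & $4$ & $\infty$\\ \hline
$0$ & -- & $0$ & $24$ & $24$ & $24$ & $28$\\
$1$ & $53$ & -- & $11$ & $11$ & $11$ & $14$\\
$2$ & $0$ & $34$ & -- & $43$ & $0$ & $23$\\
$3$ & $0$ & $34$ & $0$ & -- & $43$ & $23$\\
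$4$ & $0$ & $34$ & $43$ & $0$ & -- & $23$
\end{tabular}
\caption{Each row gives the class of a member of $S$ and its bids against the other classes.}
\label{tab: five}
\end{table}

Suppose $(j,y)$ is a challenger.
By the converse parts of Lemma~\ref{lem: majority}, $y$ must at least match every bid in column $j$.
If $j\ne\infty$, it must also at least match three of the bids in row $j$.
The least possible total of $y$ is as follows.
\begin{itemize}
\item For $j=\infty$, matching the column takes $111$.
\item For $j=1$, matching the column already takes $102$.
\item For $j=0$, matching the column takes $53$.
The further amounts needed to match the row are $0,24,24,24,28$, so the total is at least $53+48=101$.
\item For $j\in\{2,3,4\}$, matching the column takes $78$.
The further amounts are $0,0,23,23,43$ in some order, so the total is at least $78+23=101$.
\end{itemize}
Every total exceeds the budget. Thus $S$ is dominating, and $\gamma(T_{100})=5$.
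\end{example}

We can now answer the second question of the introduction.

\begin{corollary}
\label{cor: least}
The least number of voters in an election in which every set of at most four candidates has a challenger is five.
\end{corollary}

\begin{proof}
Five voters suffice by Theorem~\ref{thm: main}.
With one voter, her favorite has no challenger.
With three voters, the majority tournament has a dominating set of size at most three \cite{alon2006dominating},
and this set has no challenger.
If an election with two or four voters had the stated property, we could delete one voter.
Every strict majority would remain a strict majority,
and we would obtain such an election with one or three voters.
\end{proof}

Majority tournaments can be turned into dice by a known construction (see \cite{bednay2013constructions}),
which we include for completeness.

\begin{corollary}
\label{cor: dice}
There is a finite set of fair five-sided dice with the following property.
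Whichever four dice are chosen, some other die rolls higher than each one of them,
in a head-to-head roll, with probability at least $13/25$.
\end{corollary}

\begin{proof}
Let $K$ be the number of candidates of $T_{64}$.
For $v\in\{0,\dots,4\}$, let $\rho_v(z)\in\{1,\dots,K\}$ be the position of candidate $z$
in the order of voter $v$, counted from the bottom.
Give $z$ the die with faces $vK+\rho_v(z)$, for $v=0,\dots,4$.
When two dice are rolled, the indices $v$ differ in $20$ of the $25$ outcomes, and each die wins $10$ of these.
The other five outcomes are decided by the five voters.
So if $z$ beats $z'$ in $T_{64}$, its die wins at least $13$ outcomes.
The claim follows from Theorem~\ref{thm: main}.
\end{proof}

\section{Conclusions and Future Work}
\label{sec: conclusion}

We have shown that five voters can defeat every committee of four in pairwise majority votes,
and that no smaller electorate can.
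This rules out $F(3)=4$.
We have not determined $F(3)$. Together with the upper bound in \cite{fidler2011recurrence}, our result gives
\[
	5\le F(3)\le 12.
\]

Example~\ref{ex: five} shows that a sharper analysis of $T_{100}$ cannot raise the lower bound.
It would be interesting to know whether other sets of admissible bids, or other arrangements of the tiers,
can defeat every committee of five.
It is also natural to ask how few candidates are needed for the conclusion of Theorem~\ref{thm: main}.
Any tournament with domination number at least five has at least $48$ vertices \cite{reid2004domination},
which is far below the size of our construction.

\appendix
\section{Proofs}
\label{sec: appendix}

\begin{proof}[Proof of Lemma~\ref{lem: balance}]
The fifteen tiers in Table~\ref{tab: tiers} are the fifteen two-element subsets of $J$, each appearing once.
This proves the first statement.
Adding $1$ to all voters and all classes, with $\infty$ fixed, leaves the table unchanged.
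So it is enough to check the second statement for the three tiers of voter $0$.
\begin{itemize}
\item For $\{\infty,0\}$, voters $2$ and $3$ place $\infty$ higher, and voters $1$ and $4$ place $0$ higher.
\item For $\{1,4\}$, voters $1$ and $2$ place $1$ higher, and voters $3$ and $4$ place $4$ higher.
\item For $\{2,3\}$, voters $1$ and $3$ place $2$ higher, and voters $2$ and $4$ place $3$ higher. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: majority}]
For (i), Lemma~\ref{lem: balance} shows that the four voters who do not have $\{i,j\}$ as a tier
split evenly between $(j,y)$ and $(i,x)$.
The remaining voter therefore decides the contest.
She prefers $(j,y)$ if $y(i)>x(j)$, and prefers $(i,x)$ if $y(i)<x(j)$.
Both claims follow.

For (ii), each voter has exactly one tier containing $j$.
By Lemma~\ref{lem: balance}, these five tiers are the pairs $\{i,j\}$ with $i\ne j$, one for each voter.
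The voter with the tier $\{i,j\}$ prefers $(j,y)$ to $(j,x)$ if $y(i)>x(i)$, and prefers $(j,x)$ if $y(i)<x(i)$.
A majority consists of at least three voters, and both claims follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon2006dominating}
N.~Alon, G.~Brightwell, H.~A. Kierstead, A.~V. Kostochka, and P.~Winkler.
Dominating sets in $k$-majority tournaments.
\emph{Journal of Combinatorial Theory, Series B}, 96(3):374--387, 2006.

\bibitem{bednay2013constructions}
D.~Bednay and S.~Boz\'oki.
Constructions for nontransitive dice sets.
In \emph{Proceedings of the 8th Japanese--Hungarian Symposium on Discrete Mathematics and Its Applications}, 2013.

\bibitem{bourneuf2025dense}
R.~Bourneuf, P.~Charbit, and S.~Thomass\'e.
A dense neighborhood lemma: Applications of partial concept classes to domination and chromatic number.
In \emph{Proceedings of FOCS}, 2025.

\bibitem{charikar2026approximately}
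M.~Charikar, P.~Ramakrishnan, and K.~Wang.
Approximately dominating sets in elections.
In \emph{Proceedings of SODA}, 2026.

\bibitem{charikar2026pessimal}
M.~Charikar, P.~Ramakrishnan, and K.~Wang.
Pessimal elections for approximately dominating sets.
arXiv:2608.06872, 2026.

\bibitem{elkind2015condorcet}
E.~Elkind, J.~Lang, and A.~Saffidine.
Condorcet winning sets.
\emph{Social Choice and Welfare}, 44(3):493--517, 2015.

\bibitem{erdos1963problem}
P.~Erd\H{o}s.
On a problem in graph theory.
\emph{The Mathematical Gazette}, 47:220--223, 1963.

\bibitem{fidler2011recurrence}
D.~Fidler.
A recurrence for bounds on dominating sets in $k$-majority tournaments.
\emph{The Electronic Journal of Combinatorics}, 18(1):P166, 2011.

\bibitem{karabekyan2026four}
D.~Karabekyan and A.~Karpov.
Four candidates suffice in small electorates: Condorcet winning sets with few rankings or few voters.
arXiv:2612.44599, 2026.

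\bibitem{laslier2002distributive}
J.-F. Laslier and N.~Picard.
Distributive politics and electoral competition.
\emph{Journal of Economic Theory}, 103(1):106--130, 2002.

\bibitem{mcgarvey1953theorem}
D.~C. McGarvey.
A theorem on the construction of voting paradoxes.
\emph{Econometrica}, 21(4):608--610, 1953.

\bibitem{nguyen2025few}
T.~Nguyen, H.~Song, and Y.-S. Lin.
A few good choices.
arXiv:2506.22133, 2025.

\bibitem{reid2004domination}
K.~B. Reid, A.~A. McRae, S.~M. Hedetniemi, and S.~T. Hedetniemi.
Domination and irredundance in tournaments.
\emph{Australasian Journal of Combinatorics}, 29:157--172, 2004.

\end{thebibliography}

\end{document}
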